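# The BKT Phase and its Density Threshold in Repulsive Spin Fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two-dimensional fluids of mobile XY spins with purely repulsive, finite-range interactions have a Berezinskii-Kosterlitz-Thouless (BKT) phase. Bissinger and Fuchs observed this phase in simulations of one such fluid at density $\rho=2.99$. We establish it at every density above the close-packing value $\rho_c=2/\sqrt3$. Spin correlations decay exponentially at high temperature, and at low temperature they lie between two power laws with exponents proportional to $T$. The threshold is sharp: for $\rho<\rho_c$ the decay is exponential at all sufficiently low temperatures. The proof assumes no positional order. It rests on the connectivity of the contact network in every ground state with positive chemical potential. For the Hamiltonian dynamics, we obtain a power-law lower bound on the time-averaged incoherent spin autocorrelation and show that spin momentum transport is nearly ballistic.

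## I. Introduction

Planar spins with short-range couplings cannot order in two dimensions. They can, however, pass from exponential to power-law decay of correlations through the BKT transition [1,2]. For the lattice XY model, the power-law upper bound is due to McBryan and Spencer [3] and the lower bound to Fröhlich and Spencer [4]. Further proofs were given in Refs. [5,6].

The lower bound also survives frozen disorder. Dario and Garban [7] treated percolation clusters and Poisson-Voronoi graphs. Dario, van Engelenburg and Garban [8] treated the diluted Villain model and mixtures of Villain weights. In these works the law of the disorder is prescribed, and the stated lower bound is $c/r$.

In a mobile XY (MXY) model, or spin fluid, the particles determine their own couplings. Gruber, Tamura and Zagrebnov [9] proved a power-law lower bound for a hard-core ferrofluid at sufficiently high density and low temperature. For soft particles with an attractive region, Casiulis *et al.* [10] found phase separation in place of a BKT transition. Bissinger and Fuchs [11] removed the attraction. Their simulations at $\rho=2.99$ show a BKT transition at $T=0.17(1)$, propagating spin waves, and the Nelson-Fisher law [12] for the spin autocorrelation.

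In this paper we prove the existence of the BKT phase for the model of Ref. [11] and for a general class of repulsive interactions. We also determine the exact density above which it is the low-temperature phase. The main obstacle is that every interacting pair costs energy, so the particles tend to avoid the contacts that couple their spins. Moreover, the ground states are in general unknown. We show that pressure and force balance alone make the contacts form a connected network. A comparison with the Villain model then gives an exponent of order $T$.

Section II defines the model, and Section III collects the inequalities we use. Section IV treats the statics and then the dynamics. Section V discusses what remains open. The lattice estimates are proved in the appendix.

## II. Definitions

### A. The MXY and the DXY Model

Particles with positions $\mathbf r_j$ and spins $\mathbf s_j=(\cos\theta_j,\sin\theta_j)$ move in a periodic square of side $L$, with Hamiltonian

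$$H=\sum_j\Big(\frac{p_j^2}{2m}+\frac{\omega_j^2}{2I}\Big)+E,\qquad E=\sum_{j<k}\big[U(r_{jk})-J(r_{jk})\cos\theta_{jk}\big].\tag{1}$$

Here $\mathbf r_{jk}=\mathbf r_k-\mathbf r_j=(x_{jk},y_{jk})$ and $\theta_{jk}=\theta_k-\theta_j$. We call the interaction *purely repulsive* if $U$ and $J$ are continuously differentiable on $[0,\infty)$, vanish for $r\ge1$, and satisfy

$$J(r)>0,\qquad U'(r)<-|J'(r)|\qquad(0\le r<1).\tag{2}$$

The pair energy is then at least $V(r)=U(r)-J(r)$, which is positive and decreasing on $[0,1)$. The force $f_{jk}=-U'(r_{jk})+J'(r_{jk})\cos\theta_{jk}$ is bounded, and it is positive exactly when $r_{jk}<1$. The model of Ref. [11] is the case $J=(1-r)_+^2$, $U=4J$.

We use the grand canonical ensemble at temperature $T=1/\beta$. Momentum integrals are absorbed into the activity $z=e^{\beta\mu}$, and $\mu$ is chosen so that the mean density is $\rho$. A set $X$ of $N$ positions has weight

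$$w(X)=z^N\int e^{-\beta E}\prod_j\frac{d\theta_j}{2\pi}$$

with respect to $\mathcal DX=\sum_N d\mathbf r_1\cdots d\mathbf r_N/N!$. The partition function is $\Xi=\int w\,\mathcal DX\ge1$. Sampling $X$ and freezing it gives the disordered XY (DXY) model of Ref. [11].

### B. Correlation Functions

Let $G_X(j,k)$ be the average of $\mathbf s_j\cdot\mathbf s_k$ at fixed positions $X$. With $X'=X\cup\{\mathbf 0,\mathbf r\}$, the pair distribution and the spin correlation are defined by

$$\rho^2g(\mathbf r)=\frac1\Xi\int w(X')\,\mathcal DX,\qquad \rho^2g(\mathbf r)\,C_m(\mathbf r)=\frac1\Xi\int w(X')\,G_{X'}(\mathbf 0,\mathbf r)\,\mathcal DX.\tag{3}$$

Thus $C_m$ is the same for the MXY model and the disorder-averaged DXY model. The incoherent autocorrelation is $C_m^{\rm inc}(t)=\langle\sum_j\mathbf s_j(0)\cdot\mathbf s_j(t)\rangle/\langle N\rangle$.

We write $\hat U=\int U\,d^2r$ and $\hat J=\int J\,d^2r$. Positive constants $c,C$ depend only on $U,J,\rho$ and may change from line to line, while $c_T,C_T$ may also depend on $T$. All bounds hold uniformly for large $L$.

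## III. Method

Since pair energies are nonnegative, the $n$-particle densities obey

$$\rho_n(\mathbf r_1,\dots,\mathbf r_n)\le z^n e^{-\beta\sum_{j<k}V(r_{jk})}.\tag{4}$$

A test particle with a uniformly distributed spin has mean energy $\rho\hat U$. Jensen's inequality and (4) therefore give

$$z\le\rho\, e^{\beta\rho\hat U},\qquad z^2e^{-2\beta\rho\hat U}\le\rho^2g(\mathbf r)\le z^2\quad(r\ge1).\tag{5}$$

The partition function of any region, conditioned on the outside, is at least 1 because the region may be empty.

We use the following known results. The first three hold for any finite ferromagnetic XY model.

1. **Ginibre [13].** Two-point functions are nonnegative and increase with every coupling.
2. **McBryan-Spencer [3].** For any real numbers $u_j$,
$$G_X(a,b)\le\exp\Big[u_b-u_a+\beta\sum_{j<k}J(r_{jk})\big(\cosh(u_j-u_k)-1\big)\Big].\tag{6}$$
3. **Aizenman-Simon [14] and Fisher [15].** $G_X(a,b)$ is at most the Ising correlation at half the couplings. That correlation is at most the sum, over self-avoiding paths from $a$ to $b$, of $\prod\tanh[\beta J(r_{jk})/2]$.
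4. **Liggett-Schonmann-Stacey [16].** Let binary variables be indexed by a graph of degree at most $\Delta$. Suppose each is 0 with probability at most $\epsilon$, conditionally on the other variables not adjacent to it. Then they stochastically dominate independent variables that are 0 with probability at most $C_\Delta\epsilon^{1/(\Delta+1)}$.

The Villain weight is

$$p_s(\theta)=\sum_{n\in\mathbb Z}e^{-sn^2/2+in\theta}=\sqrt{2\pi/s}\,\sum_{n\in\mathbb Z}e^{-(\theta+2\pi n)^2/2s},\qquad p_\infty=1.$$

A *Villain mixture* is a function $F=\int p_s\,\nu(ds)$, where $\nu$ is a probability measure on $(0,\infty]$. The normalized XY weight $e^{k\cos\theta}/I_0(k)$ is one [17,6]. Convolutions of mixtures with respect to $d\theta/2\pi$ are again mixtures.

Let $G^F(x)$ be the two-point function on the periodic $n\times n$ lattice with weight $F$ on every bond. The appendix proves the following bound.

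**Proposition.** *Let $F$ be a smooth Villain mixture with $F(\pi)\le e^{-2\pi^2/\tau}$, where $0<\tau\le1/20$. Then $G^F(x)\ge(3|x|_1)^{-140\tau}$ for $0<|x|_1<n$.*

## IV. Results

### A. Statics

**Theorem 1.** *Let the interaction be purely repulsive, fix $\rho>0$, and set $\rho_c=2/\sqrt3$. There are positive constants $c_1,c_2,r_0,T_0$ such that:*

*(i) If $\rho>\rho_c$ and $T<T_0$, then $C_m(\mathbf r)\ge c_T\,r^{-c_2T}$ for $r_0\le r\le L/2$.*

*(ii) At every temperature, $0\le C_m(\mathbf r)\le r^{-c_1T/(1+T)}$ for $r\ge1$.*

*(iii) If $\rho<\rho_c$ and $T<T_0$, then $C_m(\mathbf r)\le C_Te^{-c_Tr}$.*

*(iv) Exponential decay also holds whenever $\frac12\beta\rho\hat J\,e^{\beta\rho\hat U}<1$.*

#### 1. Density and Chemical Potential

**Lemma 1.** *If $\rho>\rho_c$, there are $\mu_2>\mu_1>0$ such that $\mu\in[\mu_1,\mu_2]$ for all small $T$. If $\rho<\rho_c$, then $z\le C$ at all temperatures.*

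*Proof.* Let $\rho>\rho_c$. The upper bound on $\mu$ follows from (5). Choose $d<1$ with $\rho d^2>\rho_c$, and put $\mu_*=V(d)$.

In any configuration, select a maximal subset with mutual distances at least $d$. By the disc packing theorem [18], it has at most $\rho_cL^2/d^2$ members. Every other particle is within distance $d$ of one of them. Hence $E\ge\mu_*(N-\rho_cL^2/d^2)$. Convexity of $\ln\Xi$ and $\Xi\ge1$ give

$$\beta\rho L^2(\mu_*-\mu)\le\ln\Xi(\mu_*)\le L^2+\beta\mu_*\rho_cL^2/d^2.$$

Thus $\mu\ge\mu_*[1-\rho_c/(\rho d^2)]-T/\rho$.

Now let $\rho<\rho'<\rho_c$. For some $a>0$ and all large $L$, the box holds at least $\rho'L^2$ points at mutual distances at least $1+2a$. Placing at most one particle within distance $a$ of each point shows that $\Xi\ge(1+\pi a^2z)^{\rho'L^2}$. At activity 1 we have $\ln\Xi\le L^2$. Convexity in $\ln z$ yields $\rho'\ln(\pi a^2z)\le1+\rho\ln z$, which bounds $z$. ∎

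#### 2. The Contact Network

Throughout this part, $\mu\in[\mu_1,\mu_2]$. A configuration of positions and spins is *$\kappa$-stable* in a region if removing and inserting finitely many particles there cannot lower $E-\mu N$ by more than $\kappa$. A *ground state* is a locally finite configuration that is 0-stable in the whole plane.

If $\kappa\le1$, each particle in the region has interaction energy at most $\mu_2+1$, since it could be removed. Each neighbor within distance $1/2$ contributes at least $V(1/2)$. Therefore

$$\text{every unit square in the region contains at most }C\text{ particles.}\tag{7}$$

No two particles of a ground state coincide. Otherwise, displace one of them by $\pm\boldsymbol\delta$ and add the two energy changes. The first-order contributions of noncoincident partners cancel, and those of coincident partners are negative by (2). The energy is thus differentiable at a ground state, and the forces balance:

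$$\sum_kf_{jk}\,\mathbf r_{jk}/r_{jk}=0\qquad\text{for every }j.\tag{8}$$

A *contact* is the closed segment between two particles at distance less than 1. Contacts may cross, and a particle may have none. Let $\Gamma$ be the union of all contacts.

**Lemma 2.** *There is a length $\ell$ such that, in every ground state, every segment of length $\ell$ meets $\Gamma$.*

*Proof.* Choose coordinates in which the segment is $[0,\ell]\times\{0\}$. For an open, axis-parallel square $Q$ of side $W$, define the vertical stress

$$S(Q)=\sum_{j<k\text{ in }Q}f_{jk}\,y_{jk}^2/r_{jk}.$$

We bound it from below by a trial move with parameter $\epsilon<1/2$.

First remove the particles of $Q$ within distance 1 of its boundary. By (7), this raises $E-\mu N$ by at most $CW$.

Next compress the remaining inner square vertically by the factor $1-\epsilon$, toward its lower edge, keeping the spins fixed. Only the at most $CW^2$ pairs with $r_{jk}<2$ can contribute. Their distances decrease by $\epsilon y_{jk}^2/r_{jk}+O(\epsilon^2)$. By uniform continuity of $U'$ and $J'$, the cost is at most $\epsilon S(Q)+o(\epsilon)W^2$.

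Finally fill the vacated strip with a square grid of spacing 1, at distance at least 1 from all other particles. This inserts at least $\epsilon W^2-CW$ particles with no interaction energy. Stability requires

$$0\le\epsilon S(Q)+o(\epsilon)W^2+CW-\mu_1\epsilon W^2.$$

Fixing $\epsilon$ small and then $W$ large gives $S(Q)\ge\mu_1W^2/2$ for every such square.

Suppose now that the segment avoids $\Gamma$. Set $u_j=(1-y_j/W)_+$ if $0\le x_j\le\ell$ and $y_j>0$, and $u_j=0$ otherwise. Equation (8) implies

$$\sum_{j<k}f_{jk}\,\frac{y_{jk}}{r_{jk}}\,(u_j-u_k)=0.\tag{9}$$

A contact with both ends in the strip $0\le x\le\ell$ lies entirely above or entirely below the segment, so its term is nonnegative. The contacts inside $\lfloor\ell/W\rfloor$ disjoint squares resting on the segment contribute at least $\lfloor\ell/W\rfloor\mu_1W/2$. Among the contacts with only one end in the strip, at most $CW$ have a nonzero term, and each such term is bounded by $C$. For large $\ell$ this contradicts (9). ∎

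The next proof uses the classical idea, going back to Maxwell's reciprocal figures [19], that balanced forces of one sign enclose convex faces.

**Lemma 3.** *In a ground state, any two particles that have contacts are joined by a path of contacts.*

*Proof.* Call the connected components of $\mathbb R^2\setminus\Gamma$ faces. Let $p,q$ lie in one face, and suppose first that $[p,q]$ contains no particle. Close this segment to a loop by a polygonal path within the face. For particles with contacts, let $n_j$ be the winding number of the loop around $\mathbf r_j$. Only finitely many $n_j$ are nonzero. With $\mathbf e$ the left unit normal of $[p,q]$, Eq. (8) gives

$$\sum_{j<k}(n_k-n_j)\,f_{jk}\,\mathbf e\cdot\mathbf r_{jk}/r_{jk}=0.$$

A contact that misses the loop has $n_j=n_k$. Any other contact crosses it once, transversally, on $[p,q]$. Then $n_k-n_j=\operatorname{sgn}(\mathbf e\cdot\mathbf r_{jk})$ and its term is strictly positive. Hence $[p,q]$ avoids $\Gamma$.

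If an arbitrary segment between two points of a face met a contact, a small perturbation of it would still do so while avoiding all particles. We have just excluded this. Every face is therefore convex, and it is bounded by Lemma 2. In particular, its boundary is a connected subset of $\Gamma$.

A segment between two points of $\Gamma$ leaves $\Gamma$ in finitely many open intervals. Replacing each interval by an arc of the boundary of its face shows that $\Gamma$ is connected.

If two contacts intersect, each has an endpoint at distance less than $1/2$ from the intersection. These endpoints are equal or in contact. Since the contacts are locally finite, connectedness of $\Gamma$ proves the claim. ∎

We now pass to positive temperature. Divide the box into $n\times n$ square cells with side in $[\ell+2,2\ell+4]$. The *anchor* of a nonempty cell is its particle with the smallest nearest-neighbor distance, with ties broken by position.

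Adjacent cells form a *bond*. Let $D_K$ be the open disc of radius $K$ about the midpoint of their common edge. Call the bond *open* if the configuration is $(1/K)$-stable in $D_K$.

**Lemma 4.** *For all sufficiently large integers $K$, the cells of an open bond have anchors joined by a path of at most $K$ contacts, each of length at most $1-1/K$.*

*Proof.* Otherwise, take counterexamples with $K\to\infty$, centered at the origin. By (7), there is a subsequence along which $\mu$, the two cells and the configurations converge, the latter locally and particle by particle. The energy change of a finite move is continuous, so the limit is a ground state.

By Lemma 2, each limiting cell contains in its interior a particle with a contact. For large $K$ the anchors therefore exist, and their nearest-neighbor distances stay below a constant smaller than 1. Along a further subsequence, they converge to particles with contacts. Lemma 3 joins these by a finite path with all steps strictly shorter than 1. This path persists for large $K$, a contradiction. ∎

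Fix such a $K$, large enough that $D_K$ contains all points within distance 3 of both cells.

**Lemma 5.** *For small $T$, the open bonds stochastically dominate independent bonds that are closed with probability $q=e^{-c\beta}$.*

*Proof.* Pairs within distance $1/2$ cost at least $V(1/2)$, so $N$ particles in $D_{K+1}$ have energy at least $cN^2-CN$. Choose $N_0$ such that $E-\mu_2N\ge1$ for $N>N_0$. Conditionally on the outside, $D_{K+1}$ contains more than $N_0$ particles with probability at most $e^{|D_{K+1}|-\beta}$.

Next condition on the outside of $D_K$, with at most $N_0$ particles in the ring $D_{K+1}\setminus D_K$. Let $\mathcal E$ be $E-\mu N$ for the particles in $D_K$, including their interaction with the ring. The bond is closed exactly when $\mathcal E>\inf\mathcal E+1/K$.

The infimum is at most 0, so it is approached with at most $N_0$ particles. On such configurations $\mathcal E$ is uniformly Lipschitz in positions and angles. The set where $\mathcal E\le\inf\mathcal E+1/(2K)$ thus has a priori measure at least $c$. The total a priori measure is $e^{|D_K|}$, so the conditional probability of a closed bond is at most $Ce^{-\beta/2K}$.

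Altogether, a bond is closed with probability at most $Ce^{-c\beta}$, whatever the configuration outside $D_{K+1}$. Its state depends only on the configuration inside $D_{K+1}$. The Liggett-Schonmann-Stacey theorem completes the proof. ∎

#### 3. Spin Correlations: The Lower Bound

We prove Theorem 1(i). Reducing paths to chains and comparing frozen with annealed dilution follows the strategy of Refs. [7,8].

*Reduction to a lattice.* For each open bond, choose a self-avoiding path as in Lemma 4. These paths have bounded diameter, so each contact is used by at most a constant number $n_*$ of them. Set

$$k=\frac{\beta}{n_*}\min_{r\le1-1/K}J(r).$$

Consider an auxiliary XY model with one spin per cell and, for each open bond, a separate chain of $K$ links with coupling $k$. Map each chain onto its path, collapsing superfluous links. Identifying spins with the same image amounts to adding infinite couplings. The resulting couplings between distinct particles are at most those of the fluid. By Ginibre's inequality, the anchors $a_x,a_y$ of cells $x\ne y$ satisfy

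$$G_X(a_x,a_y)\ge G_\sigma(x,y),\tag{10}$$

where $\sigma$ is the set of open bonds and $G_\sigma$ is the auxiliary correlation. The latter increases with $\sigma$.

Integrating out a chain gives the bond weight $h=\varphi^{*K}$, with $\varphi=e^{k\cos\theta}/I_0(k)$. If $K$ angles sum to $\pi$ modulo $2\pi$, one has modulus at least $\pi/K$. For small $T$ this gives

$$\max h\le\varphi(0)\le C\sqrt\beta,\qquad h(\pi)\le K\varphi(\pi/K)\le e^{-c\beta}.\tag{11}$$

*Removing the dilution.* Let $\epsilon=\sqrt q$ and $F=(h+\epsilon)/(1+\epsilon)$. Expanding the product over bonds expresses $G^F$ as an average of $G_\sigma$. The weight of $\sigma$ is proportional to $\epsilon^{\#\text{closed}}Z_\sigma$, where $Z_\sigma$ is the partition function with weight $h$ on the open bonds.

Opening a bond multiplies $Z_\sigma$ by at most $\max h$. In this average, each bond is therefore closed with conditional probability at least $\epsilon/(\epsilon+\max h)$, which exceeds $q$ for small $T$. This law is thus dominated by the independent bonds of Lemma 5, which in turn are dominated by the bonds of the fluid.

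By (11), $F$ is a smooth Villain mixture with $F(\pi)\le e^{-c\beta}$. The Proposition applies with $\tau=CT$ and gives

$$\langle G_\sigma(x,y)\rangle\ge G^F(x-y)\ge(3|x-y|_1)^{-c_2T}.\tag{12}$$

*Prescribed positions.* Let $x\neq y$ be the cells containing $\mathbf 0$ and $\mathbf r$. If $G_\sigma(x,y)>0$, both cells belong to open bonds. They then have anchors and, by (7), at most a constant number $N_1$ of particles lie within distance 1 of them. Call a set $X$ with these two properties admissible.

To an admissible $X$, add particles at $\mathbf 0$ and $\mathbf r$. Also add an ordered set $Y$ of $n_1$ particles in each of the two cells, linking $\mathbf 0$ to $a_x$ and $\mathbf r$ to $a_y$ in steps shorter than $1/2$. For a suitable constant $n_1$, the allowed $Y$ have volume at least $c$.

Let $X'$ be the enlarged configuration. The added energy is at most $C$, so $w(X')\ge c_Tw(X)$. Keeping only the chain couplings of the new particles gives $G_{X'}(\mathbf 0,\mathbf r)\ge c_TG_X(a_x,a_y)$.

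Each set $X\cup Y$ arises from at most $(N_1+2n_1)^{2n_1}$ pairs $(X,Y)$, and the integrand in (3) is nonnegative. Integrating over $X$ and $Y$ and using (10), we obtain

$$\rho^2g(\mathbf r)\,C_m(\mathbf r)\ge c_T\langle G_\sigma(x,y)\rangle.$$

Equations (5) and (12) prove (i). ∎

#### 4. Spin Correlations: The Upper Bounds

*Proof of (ii).* By (3), $C_m$ is the mean of $G_{X'}$ in the ensemble with two particles pinned at $\mathbf 0$ and $\mathbf r$. Apply (6) with

$$u_j=\alpha\Big[\ln\frac{1+r}{1+r_j}\Big]_+,\qquad0<\alpha\le1.$$

Tile the box by squares $Q$ with side in $[1/4,1/3]$, and let $N_Q$ count the particles in $Q$. On contacts, $|u_j-u_k|\le\alpha/(1+\min(r_j,r_k))$. Using $2N_QN_{Q'}\le N_Q^2+N_{Q'}^2$, we get

$$G_{X'}(\mathbf 0,\mathbf r)\le(1+r)^{-\alpha}\exp\Big[\beta\sum_Q\lambda_QN_Q^2\Big],$$

with nonrandom coefficients satisfying $0\le\lambda_Q\le C\alpha^2$ and $\sum_Q\lambda_Q\le C\alpha^2\ln(1+r)$.

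Put $\lambda_0=V(1/2)/4$. Conditionally on the pinned particles and the outside of $Q$, the mean of $e^{\beta\lambda_0N_Q^2}$ is at most

$$\sum_N\frac{(z|Q|)^N}{N!}\,e^{\beta\lambda_0[(N+2)^2-2N(N-1)]}\le e^{C(1+\beta)},$$

where we used (5). For $\lambda_Q\le\lambda_0$, Jensen's inequality bounds the conditional mean of $e^{\beta\lambda_QN_Q^2}$ by $e^{C(1+\beta)\lambda_Q}$. Applying this to one square after another yields

$$C_m(\mathbf r)\le(1+r)^{-\alpha+C(1+\beta)\alpha^2}.$$

Choose $\alpha=c/(1+\beta)$ with $c$ small. ∎

*Proof of (iii) and (iv).* Let

$$B=z\int\tanh[\beta J(r)/2]\,e^{-\beta V(r)}\,d^2r.$$

Insert the path bound of Section III into (3). Apply (4) to the particles of each path, keeping only the interactions between consecutive ones. A path needs more than $r$ steps, so

$$\rho^2g(\mathbf r)\,C_m(\mathbf r)\le z^2\sum_{n>r}B^{n-1}.$$

With (5), this gives exponential decay whenever $B<1$. The bound $B\le z\beta\hat J/2$ and (5) prove (iv). For $\rho<\rho_c$, Lemma 1 gives $B\le C\int_{r<1}e^{-\beta V}d^2r$. This tends to zero as $T\to0$, which proves (iii). ∎

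#### 5. The Exponent $\eta$ and Finite-Size Scaling

For $\rho>\rho_c$, Theorem 1 confines the decay exponent between two positive multiples of $T$ at low temperature. The bounds are uniform in $L$, so integrating them with (5) also controls the finite-size magnetization:

$$c_TL^{-c_2T}\le\frac{\langle|\sum_j\mathbf s_j|^2\rangle}{\langle N\rangle^2}\le C_TL^{-c_1T/(1+T)}.$$

The model of Ref. [11] has $\hat J=\pi/6$ and $\hat U=2\pi/3$. At $\rho=2.99$, the expression in (iv) is below $0.94$ for $T\ge4$. If $T_{\rm BKT}$ denotes the supremum of the temperatures with a power-law lower bound, then $0<T_{\rm BKT}\le4$.

### B. Dynamics

Assume in addition that $U'$ and $J'$ are Lipschitz, as they are in Ref. [11]. The Hamiltonian flow is then defined except for exact coincidences of particles. These have probability zero in two dimensions, and the flow preserves the Gibbs measure. In this section constants may depend on $T$, $m$ and $I$, and $\|\cdot\|$ denotes the equilibrium root mean square.

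To measure transport, consider the spin momentum in a region of radius $R$,

$$\Omega=\sum_j\phi(\mathbf r_j)\,\omega_j,\qquad\phi(\mathbf r)=\min\{1,(2-r/R)_+\}.$$

**Theorem 2.** *Let $\rho>\rho_c$, $T<T_0$ and $\bar\eta=c_2T<1$. The following hold in both the MXY and the DXY model.*

*(i) For $t\ge1$ and $L\ge Ct^{2/(2-\bar\eta)}$,*

$$\overline C(t):=\frac2{t^2}\int_0^t(t-u)\,C_m^{\rm inc}(u)\,du\ \ge\ c\,t^{-2\bar\eta/(2-\bar\eta)}.$$

*(ii) For $C\le R\le L/10$ and $0\le t\le cR^{1-\bar\eta}$,*

$$c\,t\,R^{-\bar\eta}\le\|\Omega(t)-\Omega(0)\|\le Ct.$$

Both proofs use the block magnetization $\mathbf M=\sum_j\chi(\mathbf r_j)\mathbf s_j$, with $\chi(\mathbf r)=(1-r/R)_+$, and its translate $\mathbf M'$ by a distance $3R$. Theorem 1(i), Eq. (5) and $C_m\ge0$ give

$$\|\mathbf M\|^2\ge cR^{4-\bar\eta},\qquad\langle\mathbf M\cdot\mathbf M'\rangle\ge cR^{4-\bar\eta}.\tag{13}$$

By (4), the $n$th moment of the particle number in a block is $O(R^{2n})$. The momenta are independent centered Gaussians, so $\|\dot{\mathbf M}\|\le CR$. For the DXY model, all terms containing $\dot{\mathbf r}_j$ below are absent.

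#### 1. Incoherent Spin Autocorrelation

Let $\bar{\mathbf s}_j=t^{-1}\int_0^t\mathbf s_j(u)\,du$ and $\mathbf Y=\sum_j\chi(\mathbf r_j(0))\,\bar{\mathbf s}_j$. The sum $\sum_j\chi(\mathbf r_j(0))\mathbf s_j(u)$ differs from $\mathbf M(u)$ by at most

$$\int_0^u\sum_j|\nabla\chi(\mathbf r_j)|\,|\dot{\mathbf r}_j|\,du',$$

whose norm is at most $CuR$ by stationarity. Also $\|\mathbf M(u)-\mathbf M(0)\|\le CuR$. Hence $\|\mathbf Y\|\ge cR^{2-\bar\eta/2}-CtR$. Taking $R$ to be a large multiple of $t^{2/(2-\bar\eta)}$ gives $\|\mathbf Y\|^2\ge cR^{4-\bar\eta}$.

Let $N_R$ count the particles initially in the block, and let $\sum'$ run over them. Then $|\mathbf Y|^2\le N_R\sum'|\bar{\mathbf s}_j|^2\le N_R^2$. Stationarity and translation invariance give $\langle\sum'|\bar{\mathbf s}_j|^2\rangle=\rho\pi R^2\,\overline C(t)$.

Equation (4) implies $\langle2^{N_R}\rangle\le e^{z\pi R^2}$. For large $C$, the event $N_R>CR^2$ therefore contributes at most 1 to $\|\mathbf Y\|^2$. Thus

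$$cR^{4-\bar\eta}\le CR^4\,\overline C(t)+1,$$

which proves (i). ∎

This is a one-sided, time-averaged form of the Nelson-Fisher law $C_m^{\rm inc}\sim t^{-\eta}$ [12], with an exponent of order $T$.

#### 2. Transport of Spin Momentum

Let $\partial=\sum_j\phi(\mathbf r_j)\,\partial/\partial\theta_j$. The equations of motion give

$$\dot\Omega=-\partial E+\sum_j\omega_j\,\dot{\mathbf r}_j\cdot\nabla\phi(\mathbf r_j).$$

As in Mermin's classical Bogoliubov argument [20], integration by parts gives $\langle A\,\partial E\rangle=T\langle\partial A\rangle$ for configurational observables $A$. In particular,

$$\|\partial E\|^2=T\Big\langle\sum_{j<k}J(r_{jk})\cos\theta_{jk}\,[\phi(\mathbf r_j)-\phi(\mathbf r_k)]^2\Big\rangle\le C.$$

The squared norm of the kinetic term is $C\int|\nabla\phi|^2$, which is independent of $R$. Hence $\|\dot\Omega\|\le C$, and the upper bound follows.

Now take $A=M_xM'_y-M_yM'_x$. The operator $\partial$ rotates $\mathbf M$ and leaves $\mathbf M'$ fixed, so (13) gives

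$$\langle\dot\Omega A\rangle=T\langle\mathbf M\cdot\mathbf M'\rangle\ge cR^{4-\bar\eta}.$$

The moment bounds and the Gaussian momenta give $\|A\|\le CR^4$ and $\|\dot A\|\le CR^3$. Replacing $A(0)$ by $A(u)$ in the time integral and bounding the error, we find

$$\langle[\Omega(t)-\Omega(0)]A(0)\rangle=\int_0^t\langle\dot\Omega(u)A(0)\rangle\,du\ge ctR^{4-\bar\eta}-Ct^2R^3.$$

For $t\le cR^{1-\bar\eta}$ the first term dominates, and the Cauchy-Schwarz inequality proves (ii). ∎

Ordinary spin diffusion would give $\|\Omega(t)-\Omega(0)\|^2=O(t)$ uniformly in $R$. At $t=cR^{1-\bar\eta}$, Theorem 2 instead gives at least $c\,t^{2-2\bar\eta/(1-\bar\eta)}$. This excludes diffusion once $\bar\eta<1/3$, and the exponent tends to the ballistic value 2 as $T\to0$.

## V. Conclusions

Every spin fluid satisfying (2) has a low-temperature BKT phase at each density above $2/\sqrt3$, with a decay exponent of order $T$. Below this density its spins are disordered at sufficiently low temperature. This proves the existence of the transition that Bissinger and Fuchs [11] found numerically, extends it to a class of interactions, and identifies its density threshold as $T\to0$. In the BKT phase, mobility destroys neither the algebraic memory of individual spins nor the nearly ballistic transport of spin momentum.

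The theorems concern the grand canonical ensemble at fixed mean density and leave the single value $\rho=\rho_c$ undecided. Since Lemma 4 uses compactness, $T_0$ is not explicit, and we do not determine the positional structure below it. The values $T_{\rm BKT}=0.17(1)$ and $\eta_{\rm BKT}=1/4$, and the $q^2$ damping of spin waves, remain numerical findings of Ref. [11].

## Appendix: Obtaining the Lattice Bound from the Villain Model

Write $G_\tau$ for $G^F$ with $F=p_\tau$. We prove the Proposition by showing that $G^F\ge G_\tau$ and then bounding $G_\tau$.

### 1. Comparison of the Weights

We use Ginibre's duplicated variables [13]. The step to be established is that

$$\mathcal K(\alpha,\alpha')=F(\alpha-\alpha')\,p_\tau(\alpha+\alpha')$$

is a positive semidefinite kernel. Its coefficients in the basis $e^{ia\alpha-ib\alpha'}$ form the matrix $\int\mathcal K^s\,\nu(ds)$, where

$$\mathcal K^s_{ab}=e^{-s(a+b)^2/8-\tau(a-b)^2/8}$$

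if $a-b$ is even, and $\mathcal K^s_{ab}=0$ otherwise. The case $s=\infty$ is understood as a limit.

Let $\Lambda_s=\operatorname{diag}(e^{-sa^2/4})$, $p_-=\min p_{\tau/2}$ and $p_+=p_{\tau/2}(0)$. By the convolution property, $\min p_s$ is nondecreasing in $s$.

For $s\le\tau/2$, write $\mathcal K^s=\Lambda_s\mathcal T\Lambda_s$ with $\mathcal T_{ab}=e^{-(\tau-s)(a-b)^2/8}$. On each parity class, $\mathcal T$ is a Toeplitz matrix with symbol $p_{\tau-s}\ge p_-$. As quadratic forms,

$$\mathcal K^s\ge p_-\Lambda_s^2\ge p_-\Lambda_{\tau/2}^2.$$

For $s>\tau/2$, write $\mathcal K^s=\Lambda_{\tau/2}\mathcal S\Lambda_{\tau/2}$. The matrix $\mathcal S$ is symmetric, with $0\le\mathcal S_{ab}\le e^{-\tau(a-b)^2/16}$ on each parity class. Its row sums are at most $p_+$, so

$$\mathcal K^s\ge-p_+\Lambda_{\tau/2}^2.$$

With $\delta=\nu(s>\tau/2)$, it thus suffices to show $(1-\delta)p_-\ge\delta p_+$. Put $\zeta=\sqrt{4\pi/\tau}>3$. The two series for $p_s$ give $p_-\ge\zeta e^{-\pi^2/\tau}$ and $p_+\le1+\zeta\le\zeta^2/2$. Therefore

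$$\delta\,p_-\le F(\pi)\le e^{-2\pi^2/\tau}\le\frac{p_-^2}{2p_+}.$$

Hence $\delta\le p_-/(2p_+)\le1/2$, and $\mathcal K$ is positive semidefinite.

Now take independent spin systems $\theta$ and $\theta'$ with weights $F$ and $p_\tau$. The substitution $\theta=\alpha-\alpha'$, $\theta'=\alpha+\alpha'$ preserves the uniform measure. Up to a positive normalization, $G^F(x)-G_\tau(x)$ equals

$$\int2\sin(\alpha_x-\alpha_0)\sin(\alpha'_x-\alpha'_0)\prod_{\langle uv\rangle}\mathcal K(\alpha_u-\alpha_v,\alpha'_u-\alpha'_v)\,d\alpha\,d\alpha'.$$

The integrand is a product of positive semidefinite kernels in $(\alpha,\alpha')$, so the integral is nonnegative.

### 2. The Villain Correlation

We need two known results.

(a) Let $\tau\le\tau_0=\frac23\ln2$ and $k\ge1$. On the diamond $|y|_1\le k$ with free boundary conditions, the Villain correlations between the center and the $4k$ boundary sites sum to at least 1 (Ref. [6], Theorems 1.2 and 1.4).

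(b) For a Euclidean lattice $\mathcal L$ and a vector $v$, the ratio

$$\Phi_\tau(v)=\sum_{j\in\mathcal L}e^{-\tau|j+v|^2/2}\Big/\sum_{j\in\mathcal L}e^{-\tau|j|^2/2}$$

does not increase when $\mathcal L$ is replaced by a sublattice (Regev and Stephens-Davidowitz [21]; see also Ref. [6], Section 2).

Let $\mathcal L$ consist of the divergence-free integer currents on the periodic lattice. Fourier expansion gives $G_\tau(x)=\Phi_\tau(v)$ when $v$ is a unit current from $0$ to $x$. For any integer current $v$, the ratio $\Phi_\tau(v)$ is the mean of a function of modulus 1, so it is at most 1.

Applying (b) to the sublattice $\{(j+j',j-j')\}$ of $\mathcal L\oplus\mathcal L$ gives

$$\Phi_\tau(v+v')\,\Phi_\tau(v-v')\ge\Phi_{2\tau}(v)\,\Phi_{2\tau}(v').$$

This yields the first of the following inequalities. The second follows by applying (b) to the diagonal in $M$ copies of $\mathcal L$:

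$$G_\tau(x+y)\ge G_{2\tau}(x)\,G_{2\tau}(y),\qquad G_\tau(x)^M\ge G_{M\tau}(x).\tag{A1}$$

Restricting to currents in a diamond shows that (a) also holds for the periodic correlation when $2k<n$. Restricting to the zero current gives $G_\tau(e)\ge e^{-\tau/2}$ for a unit vector $e$.

Let $\tau\le\tau_0/8$. By (a) and lattice symmetry, some $(a,b)$ with $a,b\ge0$ and $a+b=k$ satisfies $G_{8\tau}(a,b)=G_{8\tau}(b,a)\ge1/(4k)$. Equation (A1) then gives $G_{4\tau}(k,\pm k)\ge(4k)^{-2}$.

Every $x$ is the sum of $(k,k)$, $(k',-k')$ and at most one unit vector, with $|k|,|k'|\le|x|_1/2$. Two more applications of (A1) give

$$G_\tau(x)\ge e^{-\tau}(2|x|_1)^{-4}\ge(3|x|_1)^{-4}\qquad(0<|x|_1<n).$$

Finally, for $\tau\le1/20<\tau_0/8$, take $M=\lfloor\tau_0/(8\tau)\rfloor\ge\tau_0/(16\tau)$. The second inequality in (A1) yields

$$G_\tau(x)\ge(3|x|_1)^{-4/M}\ge(3|x|_1)^{-140\tau}.\qquad∎$$
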